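\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\har}{har}
\DeclareMathOperator{\Li}{Li}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\theoremstyle{definition}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{subsection}

\title{Adjoint and harmonic double shuffle equations by a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jarossay's theorem on the double shuffle equations of adjoint cyclotomic multiple zeta values and cyclotomic multiple harmonic values. The map which compares these two objects is a reduction modulo $(e_0-\Lambda)A+Ae_0$, and the reflection $e_0\mapsto\Lambda-e_0$ exchanges the two summands. The quasi-shuffle equation then follows from one congruence, and the shuffle equation from one step of the recursion which defines the shuffle product. We also complete the proofs of the statements on torsors and on multiple polylogarithms.
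\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cyclotomic multiple zeta values and their adjoint and harmonic variants}

Let $N\geq1$. Cyclotomic multiple zeta values are the iterated integrals from $0$ to $1$ of the forms $dt/t$ and $dt/(z-t)$, $z\in\mu_N$. Attaching letters $e_0$ and $e_z$ to these forms, one collects them in a non-commutative series $\Phi_{\KZ}$. For a prime $p\nmid N$, the $\alpha$-th iterate of the crystalline Frobenius gives an analogue $\Phi_{p,\alpha}$ over $K_p=\mathbb Q_p(\mu_N)$. Both series are points of Racinet's double shuffle schemes $\DS_\mu$ \cite{Ra}.

Jarossay \cite{J} studies two variants of these numbers. The \emph{adjoint} values are the coefficients of $\Ad(\Phi)=\Phi^{-1}e_1\Phi$, averaged over the rotations by $\mu_N$ against a character $\chi$. The \emph{harmonic} values are the families $(\har_{p^\alpha}[W])_{p,\alpha}$, where
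\begin{equation}\label{eq:W}
W=e_{z_0}e_0^{n_1-1}e_{z_1}\cdots e_0^{n_d-1}e_{z_d}\qquad(d\geq0,\ n_i\geq1,\ z_i\in\mu_N),
\end{equation}
\begin{equation}\label{eq:H}
\har_m[W]=m^{n_1+\dots+n_d}H_m[W],\qquad
H_m[W]=z_0^{-m}\sum_{m>m_1>\dots>m_d>0}\ \prod_{i=1}^d\frac{(z_{i-1}/z_i)^{m_i}}{m_i^{n_i}}.
\end{equation}
They are compared by the map
\[
\comp(f)[W]=\sum_{l\geq0}\Lambda^l f[e_0^lW],
\]
where $f[w]$ is the coefficient of $w$ in $f$, and $\Lambda$ is either an indeterminate or $1$. Indeed, for $\Lambda=1$ and $\chi(z)=z^{-p^\alpha}$, this map sends the average of $\Ad(\Phi_{p,\alpha})$ to $\har_{p^\alpha}$ \cite{J2}. Equations for harmonic values can therefore be sought in three frameworks: through $\comp$ (denoted $\int_{1,0}$), through the Taylor coefficients of multiple polylogarithms ($\int$), or through the finite sums themselves ($\Sigma$). The main theorem of \cite{J} establishes adjoint and harmonic double shuffle equations and relates them.

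\subsection{The known proofs}

The proof in \cite[\S3]{J} is a computation on coefficients. It expands $\Phi^{-1}e_1\Phi$ by means of the antipode and of the binomial formula which removes the final letters $e_0$ of a word. A Vandermonde identity shows that the resulting shift of indices respects the quasi-shuffle product, and the regularization factor is then carried through the expansion. The case $\mu\neq0$ is treated separately, with two regularization variables. The harmonic shuffle equation comes from a telescoping identity. The extension to polylogarithms is only sketched.

Several parts of the theorem have other proofs. For $\Lambda=0$, see Singer--Zhao \cite{SZ}, Hirose \cite{Hi}, Tasaka \cite{Ta} and Bachmann--Risan \cite{BR}. For $\Lambda$ an indeterminate, Ono--Seki--Yamamoto \cite{OSY} use truncated sums when $N=1$, and Kawamura \cite{Ka} proves the shuffle equations of polylogarithms by means of rooted trees. The shortest treatment we know, and the closest to ours, is that of Hirose--Kawamura \cite[\S\S2--4]{HK}, for $N=1$ and $\Phi=\Phi_{\KZ}$. They keep the binomial expansion and the shift, whose multiplicativity they prove by induction. They obtain the shuffle equation by applying twice an identity for Lie series (see \cite[\S5.2]{Hi}) and expanding the result.

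\subsection{A reflection of the variable $e_0$}

We work in the algebra $A$ of series itself. The map $\comp$ vanishes on $(e_0-\Lambda)A+Ae_0$. Racinet's equations describe $\Phi$ modulo $Ae_0$. The anti-automorphism
\[
\sigma:\quad e_0\mapsto\Lambda-e_0,\qquad e_z\mapsto-e_z
\]
sends $\Phi$ to $\Phi^{-1}$, so it turns them into a description of $\Phi^{-1}$ modulo $(e_0-\Lambda)A$. Multiplying the two descriptions gives the adjoint quasi-shuffle equation, for all $N$, $\chi$ and $\mu$ at once. The harmonic shuffle equation is the vanishing of a Lie series on a single shuffle product, in which the initial letters $e_0$ of the two factors are counted by $x$ and by $\Lambda-x$. Thus no binomial expansion, regularization variable or auxiliary identity for Lie series is needed.

We owe several ingredients to earlier work. That adjoint values are a convolution of two quasi-shuffle characters is the idea of \cite[\S3.2]{J}, and of Kaneko--Zagier \cite{KZ} for $\Lambda=0$. The hyperbolic sine which expresses the regularization is in \cite[\S4.1]{Hi} and \cite[\S5]{HK}, for $N=1$ and $\Phi_{\KZ}$. Translation of $e_0$, and its compatibility with the quasi-shuffle coproduct, appear in infinitesimal form in \cite[\S4.2]{Ra}. Identity \eqref{eq:EE} is in \cite[\S3.3.2]{J}, where it is not connected with the harmonic equations. Our \S\S4.2--4.3 are the arguments of \cite{KZ,Ro,J} written with generating series.

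\subsection{Summary of the paper}

The objects below are defined in \S2. We prove \cite[Theorem 1]{J} in the following form.

\medskip
\noindent\textbf{Theorem 1.} {\itshape

(i) (adjoint equations) For every $\mu$, the map $\Ad$ is a closed immersion $\DS_\mu\to\DS_{\mu,\Ad}$. For the adjoint Ihara product, $\Ad(\DS_0)$ is a group and $\Ad(\DS_\mu)$ is a torsor under it. In particular, $\Ad(\Phi_{p,\alpha})\in\DS_{0,\Ad}(K_p)$ and $\Ad(\Phi_{\KZ})\in\DS_{2\pi i,\Ad}(\mathbb C)$.

(ii) (harmonic equations) The frameworks $\int_{1,0}$, $\int$ and $\Sigma$ lead to the same ind-scheme $\DS_{\har}$. The harmonic values form a point of $\DS_{\har}\big((\prod_pK_p)^{\mathbb N}\big)$.

(iii) (comparison) For every character $\chi$, the map $\psi\mapsto\comp(\psi^\chi)$ sends $\DS_{0,\Ad}$ to $\DS_{\har}$. The image of $\Ad(\DS_0)$ by $\comp$ is a torsor under the harmonic action of $\Ad(\DS_0)$, and so is its image by $\psi\mapsto\comp(\psi^\chi)$ if $\chi$ is injective. This holds for $\Lambda$ an indeterminate. It also holds for $\Lambda=1$, if one takes convergent series over a complete non-archimedean field.

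(iv) (polylogarithms) Harmonic multiple polylogarithms satisfy the harmonic double shuffle equations. Adjoint multiple polylogarithms satisfy every adjoint double shuffle equation whose terms are defined.}
\medskip

As in \cite[Proposition 3.4.1]{J}, the torsor in (iii) is the image of $\Ad(\DS_0)$. Whether $\Ad(\DS_0)$ is all of $\DS_{0,\Ad}$ is a separate question, raised in \cite{J} and studied by Anzawa \cite{An1,An2}.

We prove (i) in \S3. In \S4 we prove (ii), and (iii) in the form treated in \cite{J}, where the torsor is taken with $\Lambda$ an indeterminate and without averaging. We prove (iv) in \S5. Finally \S6, which has no counterpart in \cite{J}, shows that the action remains free after averaging and for $\Lambda=1$. Like \cite{J}, we start from the known facts on $\DS_\mu$ recalled in \S2.2. No result of \cite{J} is used.

\section{Definitions and setting for computations}

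We fix notation (\S2.1), recall Racinet's scheme (\S2.2), and define the comparison map (\S2.3) and the adjoint and harmonic equations (\S2.4). The form which we attach to $e_z$ is the opposite of the one in \cite{J}. This absorbs the signs $(-1)^d$ found there.

\subsection{Words and series}

Let $R$ be a commutative $\mathbb Q(\mu_N)$-algebra and $A=R\langle\langle e_0,(e_z)_{z\in\mu_N}\rangle\rangle$. The symbols $a,b,z,\eta$ denote elements of $\mu_N$, and $\chi$ denotes a character $\mu_N\to\mu_N$. The \emph{weight} of a word is its length, and its \emph{depth} is its number of letters other than $e_0$. We put
\[
E_x=(1-xe_0)^{-1}.
\]
The rotation $f\mapsto f^{(z)}$ is the automorphism $e_0\mapsto e_0$, $e_a\mapsto e_{za}$. The average of $f$ is $f^\chi=\sum_z\chi(z)f^{(z)}$.

A series $f$ is \emph{Lie} if $f[\emptyset]=0$ and $f[u\sh v]=0$ for all non-empty words $u,v$. It is \emph{group-like} if $f[\emptyset]=1$ and $f[u\sh v]=f[u]f[v]$. The Lie series are the infinite linear combinations of iterated brackets of letters, and the group-like series are their exponentials \cite[Theorems 3.1, 3.2]{Re}.

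Consider a second alphabet $y_{n,\eta}$, $n\geq1$. The quasi-shuffle product $*$ of words in this alphabet is the transpose of the algebra morphism
\begin{equation}\label{eq:Delta}
\Delta_*(y_{n,\eta})=y_{n,\eta}\otimes1+1\otimes y_{n,\eta}+\sum_{i+j=n}\ \sum_{\eta'\eta''=\eta}y_{i,\eta'}\otimes y_{j,\eta''}.
\end{equation}
The words \eqref{eq:W} are called \emph{harmonic}, as are the series supported on them. Such a word is determined by $z_0$ and by
\[
y(W)=y_{n_1,z_0/z_1}\cdots y_{n_d,z_{d-1}/z_d}.
\]
We write $W=\langle z_0;y(W)\rangle$ and $\langle a;w\rangle*\langle b;w'\rangle=\langle ab;w*w'\rangle$. A word $v$, possibly empty, is \emph{reduced} if it does not end with $e_0$. We then put $q(v)=y(e_1v)$.

\subsection{Review on the double shuffle scheme}

Let $\Phi\in A$ be group-like, with $\Phi[e_0]=\Phi[e_1]=0$. Put
\[
\zeta(n;\eta)=\Phi[e_0^{n-1}e_{1/\eta}],\qquad
c_n(\eta)=\zeta(n;\eta)+(-1)^n\zeta(n;\eta^{-1}),\qquad
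\Gamma(x)=\exp\sum_{n\geq2}\frac{\zeta(n;1)}{n}(-x)^n.
\]
There is a unique series $V$ supported on reduced words such that
\begin{equation}\label{eq:V}
\Phi\equiv\Gamma(e_1)V\pmod{Ae_0}.
\end{equation}
Let $Z=q(V)$. Then $\Phi$ belongs to $\DS_\mu(R)$ if $\Delta_*(Z)=Z\otimes Z$ and
\begin{equation}\label{eq:norm}
\zeta(2;1)=-\frac{\mu^2}{24},\qquad c_1(e^{2\pi ik/N})=\mu\Big(\frac12-\frac kN\Big)\quad(0<k<N).
\end{equation}
For $N\leq2$ the second condition is automatic. For $N\geq3$ it is Racinet's normalization, and it implies the first (Remark \ref{rem:norm}).

For $\psi\in A$ without constant term, let $\kappa_\psi$ be the continuous algebra endomorphism $e_0\mapsto e_0$, $e_z\mapsto\psi^{(z)}$. It commutes with rotations. The Ihara product and the adjoint Ihara product are
\[
\Phi\circ\Phi'=\Phi\,\kappa_{\Ad(\Phi)}(\Phi'),\qquad \psi\circ_{\Ad}\psi'=\kappa_\psi(\psi').
\]
We have $\kappa_{\psi\circ_{\Ad}\psi'}=\kappa_\psi\kappa_{\psi'}$. We quote two facts.
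\begin{itemize}
\item[(a)] $(\DS_0,\circ)$ is a group scheme, and $\DS_\mu$ is a torsor under it \cite[Th\'eor\`eme I]{Ra}.
\item[(b)] $\Phi_{\KZ}\in\DS_{2\pi i}(\mathbb C)$ \cite{Ra}, and $\Phi_{p,\alpha}\in\DS_0(K_p)$ (\cite{BF,FJ,Ya}, with \cite{J3} for the passage to all $\alpha$).
\end{itemize}

\subsection{The comparison map}

We give $A[[\Lambda]]$ the topology of the total degree in $\Lambda$ and the letters. The formula $\comp(f)[W]=f[E_\Lambda W]$ defines a continuous $R[[\Lambda]]$-linear projection of $A[[\Lambda]]$ onto its harmonic series. It commutes with rotations, and it vanishes on
\[
I=(e_0-\Lambda)A[[\Lambda]]+A[[\Lambda]]e_0.
\]

Suppose that $R$ is a complete Hausdorff ring whose topology is defined by open subgroups, such as $K_p$ or $(\prod_pK_p)^{\mathbb N}$. A series $f$ is \emph{convergent} if $f[w]\to0$ when the weight of $w$ tends to infinity while its sequence of letters other than $e_0$ is fixed. For such a series one may put $\Lambda=1$ in $\comp(f)$. The two versions of $\comp$ are the maps $\comp^{\Lambda\Ad,\Ad}$ and $\comp^{\har,\Ad}$ of \cite{J}.

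\subsection{Adjoint and harmonic double shuffle equations}

For a harmonic series $h$, we consider the following equations, in which $W,W'$ are harmonic words and $u,v$ are reduced words:
\begin{gather}
h[W]\,h[W']=h[W*W'],\label{eq:QS}\\
h\big[e_a(E_xe_bu\sh v)\big]=-h\big[e_b(u\sh E_{\Lambda-x}e_av)\big],\label{eq:S1}\\
h\big[e_a(E_{x_1}e_{z_1}\cdots E_{x_r}e_{z_r}\sh v)\big]=(-1)^rh\big[e_{z_r}E_{\Lambda-x_r}\cdots e_{z_1}E_{\Lambda-x_1}e_av\big].\label{eq:S2}
\end{gather}
The last two are identities of power series in $x$, resp.\ $x_1,\dots,x_r$. The coefficient of $x^{n-1}$ in $-E_{\Lambda-x}$ is $(-1)^ne_0^{n-1}(1-\Lambda e_0)^{-n}$. So they are the harmonic shuffle equations of \cite[\S3.4]{J} for the framework $\int_{1,0}$, resp.\ for $\int$ and $\Sigma$. (In Proposition 3.4.1 there, the sign and the exponent $n$ appear in the proof but not in the statement.)

\begin{Definition}
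The ind-scheme $\DS_{\har}$ is defined by \eqref{eq:QS} and \eqref{eq:S1} with $\Lambda=1$. Its points in a complete ring are the convergent solutions.
\end{Definition}

The equations are homogeneous: if $h$ is a solution with parameter $\Lambda$, then $W\mapsto\Lambda^{n_1+\dots+n_d}h[W]$ is a solution with parameter $1$. In this way, solutions with $\Lambda$ an indeterminate are points of $\DS_{\har}(R[[\Lambda]])$.

\begin{Definition}
Let $s_\mu(x)=\frac2\mu\sinh\frac{\mu x}2=x+\frac{\mu^2}{24}x^3+\cdots$, so that $s_0(x)=x$. The affine scheme $\DS_{\mu,\Ad}$ consists of the Lie series $\psi$, with part of weight one equal to $e_1$, such that $\comp(s_\mu(\psi)^\chi)$ satisfies \eqref{eq:QS} for every $\chi$, with $\Lambda$ an indeterminate.
\end{Definition}

The exponential identifies it with a closed subscheme of the spectrum of the shuffle algebra. For $\mu=0$ these are the equations of \cite[Definition 3.2.6]{J}, to which we have added the condition in weight one. For $\mu\neq0$, see Remark \ref{rem:reg}.

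\section{Adjoint double shuffle equations}

We introduce the reflection (\S3.1), deduce the quasi-shuffle equation (\S3.2), identify the regularization factor (\S3.3), and finish the proof of Theorem 1 (i) (\S3.4). Throughout, $\Phi\in\DS_\mu(R)$ and $\psi=\Ad(\Phi)$. The series $\psi=\exp(-\operatorname{ad}\log\Phi)(e_1)$ is Lie. Since $\Phi[e_0^n]=0$ for $n\geq1$, it equals $e_1$ plus terms of depth at least $2$.

\subsection{The reflection}

Let $\sigma$ be the continuous $R[[\Lambda]]$-linear anti-automorphism of $A[[\Lambda]]$ such that $\sigma(e_0)=\Lambda-e_0$ and $\sigma(e_z)=-e_z$.

\begin{Lemma}\label{lem:sigma}
We have $\sigma(\Phi)=\Phi^{-1}$.
\end{Lemma}

\begin{proof}
The map $-\sigma$ is a morphism of Lie algebras which fixes each $e_z$ and sends $e_0$ to $e_0-\Lambda$. Since $\Lambda$ is central, it fixes every Lie series whose coefficient of $e_0$ is zero. Hence $\sigma(\log\Phi)=-\log\Phi$.
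\end{proof}

We transcribe $\sigma$ in the second alphabet. For a polynomial $P(x)$, define $y(P,\eta)$ by linearity from $y(x^{n-1},\eta)=y_{n,\eta}$. Given $\chi$, let $\dagger$ be the continuous $R[[\Lambda]]$-linear anti-automorphism such that
\[
y(P,\eta)^\dagger=-\chi(\eta)\,y\big(P(\Lambda-x),\eta^{-1}\big).
\]

\begin{Lemma}\label{lem:dagger}
(i) The map $\dagger$ commutes with $\Delta_*$.

(ii) For reduced words $u,v$, we have $(\sigma(u)e_1v)^\chi[\langle a;w\rangle]=\chi(a)\,\big(q(u)^\dagger q(v)\big)[w]$.
\end{Lemma}

\begin{proof}
(i) It suffices to check this on $y(P,\eta)$. The last term of \eqref{eq:Delta} is given by the divided difference $\delta P(x',x'')=\frac{P(x')-P(x'')}{x'-x''}$. The divided difference of $-P(\Lambda-x)$ is $\delta P(\Lambda-x',\Lambda-x'')$, and $\chi$ is multiplicative.

(ii) Let $u=e_0^{n_1-1}e_{z_1}\cdots e_0^{n_d-1}e_{z_d}$ and $z_0=1$. Then
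\[
\sigma(u)e_1v=(-1)^de_{z_d}(\Lambda-e_0)^{n_d-1}\cdots e_{z_1}(\Lambda-e_0)^{n_1-1}e_1v.
\]
Only the rotation by $a/z_d$ contributes, with the factor $\chi(a)\prod_i\chi(z_{i-1}/z_i)$. Applying $y$ gives the formula.
\end{proof}

\subsection{The quasi-shuffle equation}

Let $g(x)=x/(\Gamma(x)\Gamma(-x))$.

\begin{Proposition}\label{prop:main}
For every $\chi$, we have $\comp(g(\psi)^\chi)[\langle a;w\rangle]=\chi(a)\,(Z^\dagger Z)[w]$. Consequently $\comp(g(\psi)^\chi)$ satisfies \eqref{eq:QS}.
\end{Proposition}

\begin{proof}
Applying $\sigma$ to \eqref{eq:V} gives $\Phi^{-1}\equiv\sigma(V)\Gamma(-e_1)$ modulo $(e_0-\Lambda)A[[\Lambda]]$. Therefore
\begin{equation}\label{eq:key}
g(\psi)=\Phi^{-1}g(e_1)\Phi\equiv\sigma(V)\,e_1V\pmod I.
\end{equation}
The right-hand side is harmonic, so it equals $\comp(g(\psi))$, and Lemma \ref{lem:dagger} (ii) gives the formula. By Lemma \ref{lem:dagger} (i), $Z^\dagger$ is group-like for $\Delta_*$. Hence so is $Z^\dagger Z$, which is \eqref{eq:QS}.
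\end{proof}

\subsection{Coefficients of depth one}

It remains to see that $g=s_\mu$. This is Euler's formula for even zeta values, which is known to follow from the double shuffle equations and is quoted in the earlier proofs. We include a derivation, because it also yields the vanishing used in \S6 (compare \cite[\S3.3]{Ra}).

\begin{Lemma}\label{lem:Euler}
We have $g=s_\mu$. If $\mu=0$, then $c_n(\eta)=0$ for all $n$ and $\eta$.
\end{Lemma}

\begin{proof}
Take $\chi$ trivial and $\Lambda=0$ in Proposition \ref{prop:main}. Then $\ell(w)=(Z^\dagger Z)[w]$ is multiplicative for $*$, and $\ell(y_{n,\eta})=c_n(\eta)$. Thus
\begin{equation}\label{eq:pair}
\ell(y_{i,a}y_{j,b}+y_{j,b}y_{i,a})=c_i(a)c_j(b)-c_{i+j}(ab).
\end{equation}
Let $n\geq2$ and $(n,\eta)\neq(2,1)$. In depth at most $3$, $g(\psi)$ differs from the Lie series $\psi$ by a multiple of $e_1^3$. So $g(\psi)^\chi$ vanishes on $(e_1+e_\eta)\sh e_\eta e_0^{n-2}e_1$. The image of this element by $y$ is
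\[
\sum_{i+j=n}(y_{i,\eta}y_{j,1}+y_{j,1}y_{i,\eta})
+(y_{1,1/\eta}\,y_{n-1,\eta}+y_{n-1,\eta}\,y_{1,1/\eta})
+(y_{1,1}\,y_{n-1,\eta}+y_{n-1,\eta}\,y_{1,1}).
\]
By \eqref{eq:pair} and $c_1(\eta^{-1})=-c_1(\eta)$, we obtain
\begin{equation}\label{eq:rec}
n\,c_n(\eta)+c_n(1)=\sum_{i+j=n}c_i(\eta)c_j(1)-c_1(\eta)c_{n-1}(\eta).
\end{equation}
With \eqref{eq:norm}, this proves the second assertion by induction on $n$, taking $\eta=1$ first at each step. For $\eta=1$, it says that $C(x)=\sum_nc_n(1)x^n=x\frac{d}{dx}\log\frac{x}{g(x)}$ satisfies $xC'+C-C^2=-\mu^2x^2/4$. The only solution without constant term is $1-\frac{\mu x}2\coth\frac{\mu x}2=x\frac d{dx}\log\frac x{s_\mu(x)}$.
\end{proof}

\begin{Remark}\label{rem:norm}
We did not use \eqref{eq:norm} to obtain \eqref{eq:rec}. Summing the shuffle and quasi-shuffle equations of weight two over all pairs of roots of unity gives $\sum_\eta c_2(\eta)=c_2(1)/N$. The sum over $\eta\neq1$ of \eqref{eq:rec} for $n=2$ then reads $(N-1)(N-2)\,c_2(1)=-N\sum_\eta c_1(\eta)^2$. So for $N\geq3$ the second condition of \eqref{eq:norm} implies the first.
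\end{Remark}

\subsection{The morphism $\Ad$ and the Ihara product}

\begin{proof}[Proof of Theorem 1 (i)]
By Proposition \ref{prop:main} and Lemma \ref{lem:Euler}, we have $\psi\in\DS_{\mu,\Ad}(R)$.

To show that $\Ad$ is a closed immersion, we express each $\Phi[w]$ as a universal polynomial in the coefficients of $\psi$. We have $\Phi[\emptyset]=1$ and $\Phi[e_1^n]=0$ for $n\geq1$. For any other word $w$, take the coefficient of $e_1w$ in $e_1\Phi=\Phi\psi$. This writes $\Phi[w]$ in terms of $\psi$, of coefficients of $\Phi$ of smaller weight, and, if $w=w'e_1$, of $\Phi[e_1w']$. We conclude by induction on the weight and on the number of final letters $e_1$.

Finally, since $\kappa_\psi(e_1)=\psi$,
\[
\Ad(\Phi\circ\Phi')=\kappa_\psi(\Phi')^{-1}\,\psi\,\kappa_\psi(\Phi')=\kappa_\psi(\Ad(\Phi'))=\Ad(\Phi)\circ_{\Ad}\Ad(\Phi').
\]
The remaining assertions follow from facts (a) and (b).
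\end{proof}

\begin{Remark}\label{rem:reg}
For $\mu\neq0$, \cite[\S3.3]{J} states the equations for two series, regularized in the sense of integrals and of sums, which depend on variables $T_1,T_2$. With $T=T_1-T_2$, the first is $(\psi e^{T\psi})^\chi$. The second is the part of $(s_\mu(\psi)e^{T\psi})^\chi$ supported on reduced words: inserting $e^{Te_1}$ in \eqref{eq:key} replaces $Z^\dagger Z$ by $(e^{T_2y_{1,1}}Z)^\dagger(e^{T_1y_{1,1}}Z)$. So the two regularizations are related by the operator $s_\mu(\partial_T)/\partial_T$, and the equations imposed at $T_1=T_2$ are ours. The last condition there, $\psi^\chi[e_1e_0e_1]=-\mu^2/12$, is \eqref{eq:QS} for $W=W'=e_1e_1$ at $\Lambda=0$. Thus every point of $\DS_{\mu,\Ad}$ gives a solution of that system.
\end{Remark}

\section{Harmonic double shuffle equations}

We derive the equations in the three frameworks (\S\S4.1--4.2) and compare them (\S4.3), which proves Theorem 1 (ii). We then turn to the harmonic action (\S4.4).

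\subsection{In the framework $\int_{1,0}$}

\begin{Proposition}\label{prop:Lie}
If $f$ is a Lie series, then $\comp(f)$ satisfies \eqref{eq:S1}.
\end{Proposition}

\begin{proof}
Let $M=E_xe_bu\sh E_{x'}e_av$. Sorting its terms by their first letter gives
\[
M=(x+x')e_0M+e_a(E_xe_bu\sh v)+e_b(u\sh E_{x'}e_av),
\]
that is,
\begin{equation}\label{eq:EE}
M=E_{x+x'}\big(e_a(E_xe_bu\sh v)+e_b(u\sh E_{x'}e_av)\big).
\end{equation}
For $x'=\Lambda-x$, the equality $f[M]=0$ is \eqref{eq:S1}.
\end{proof}

If $\psi\in\DS_{0,\Ad}(R)$, then $\psi^\chi$ is Lie, and $\comp(\psi^\chi)$ satisfies \eqref{eq:QS} by definition. If $\psi$ is convergent, both equations can be specialized at $\Lambda=1$. This proves the first assertion of Theorem 1 (iii). The condition on $\psi$ in weight one is not needed for it.

\subsection{In the frameworks $\int$ and $\Sigma$}

Here the indices of the letters other than $e_0$ may be arbitrary elements of $\mathbb C_p^\times$.

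\begin{Proposition}\label{prop:sums}
For $m=p^\alpha$, the series $\har_m$ is convergent and satisfies \eqref{eq:QS} and \eqref{eq:S2} with $\Lambda=1$.
\end{Proposition}

\begin{proof}
Convergence follows from $|m/j|_p\leq1/p$ for $0<j<m$. Equation \eqref{eq:QS} is obtained by multiplying two sums \eqref{eq:H} and ordering the summation variables in all possible ways.

For a reduced word $u$, let $\Li(u)=\sum_kL_k(u)t^k$ be its iterated integral from $0$ to $t$, with $\Li(\emptyset)=1$. Termwise integration gives, for $u=E_{x_1}e_{z_1}\cdots E_{x_r}e_{z_r}$,
\[
L_k(u)=\sum_{k=k_1>\dots>k_r>k_{r+1}=0}\ \prod_{i=1}^r\frac{z_i^{k_{i+1}-k_i}}{k_i-x_i}.
\]
In particular, $H_m[e_av]=\sum_{l<m}a^{l-m}L_l(v)$. We have
\begin{equation}\label{eq:L}
L_n(u\sh v)=\sum_{k+l=n}L_k(u)L_l(v).
\end{equation}
In the framework $\int$, this is the shuffle product of iterated integrals. In the framework $\Sigma$, one multiplies by $n=k+l$ and uses $kL_k(e_0u)=L_k(u)$ and $kL_k(e_zu)=\sum_{j<k}z^{j-k}L_j(u)$. This reproduces the recursion defining $\sh$, and proves \eqref{eq:L} by induction on the weight. In both cases,
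\[
H_m[e_a(u\sh v)]=\sum_{k+l<m}a^{k+l-m}L_k(u)L_l(v).
\]
Put $j_i=m-k_i$. The right-hand side becomes
\[
\sum_{m=j_{r+1}>j_r>\dots>j_1>l\geq0}\ \prod_{i=1}^r\frac{-z_i^{j_i-j_{i+1}}}{j_i-(m-x_i)}\ a^{l-j_1}L_l(v).
\]
Since $|m|_p<|j_i|_p$, each fraction can be expanded in powers of $m-x_i$. This gives \eqref{eq:S2} for $H_m$ with $\Lambda=m$, and by homogeneity for $\har_m$ with $\Lambda=1$.
\end{proof}

\subsection{Comparison of the three frameworks}

\begin{Proposition}\label{prop:equiv}
The systems \eqref{eq:S1} and \eqref{eq:S2} are equivalent.
\end{Proposition}

\begin{proof}
Applying \eqref{eq:S1} $r$ times gives \eqref{eq:S2}. Conversely, for $u=E_{x_1}e_{z_1}\cdots E_{x_r}e_{z_r}$, equation \eqref{eq:S2} transforms both sides of \eqref{eq:S1} into
$(-1)^{r+1}h[e_{z_r}E_{\Lambda-x_r}\cdots e_{z_1}E_{\Lambda-x_1}e_bE_{\Lambda-x}e_av]$.
For $\Lambda=1$ the sums may be rearranged, because $h$ is convergent and their coefficients are integers.
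\end{proof}

Theorem 1 (ii) follows, Proposition \ref{prop:sums} being applied in each factor of $(\prod_pK_p)^{\mathbb N}$.

\subsection{The harmonic action}

Let $\psi\in\Ad(\DS_0(R))$. Since $\kappa_\psi$ fixes $e_0$, it preserves $I$. For a word $w$, either $w$ is a power of $e_0$ or $w-\comp(w)\in I$. Hence
\begin{equation}\label{eq:action}
\comp(\kappa_\psi f)=\comp(\kappa_\psi\comp f).
\end{equation}
It follows that $\psi\circ_{\har}h=\comp(\kappa_\psi h)$ is an action on harmonic series, and that
\[
\psi\circ_{\har}\comp(\psi')=\comp(\psi\circ_{\Ad}\psi').
\]
This is the equation which characterizes the pro-unipotent harmonic action of \cite{J3}. The action commutes with averaging. So the two images in Theorem 1 (iii) are the orbits of $e_1$ and of $e_1^\chi$.

\begin{Proposition}
For $\Lambda$ an indeterminate, $\comp(\Ad(\DS_0(R)))$ is a torsor under $\Ad(\DS_0(R))$.
\end{Proposition}

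\begin{proof}
It remains to see that $\comp(\psi)$ determines $\psi$. It gives $\psi[w]$ for every non-empty reduced word $w$. The other coefficients follow from $\psi[w\sh e_0]=0$, by induction on the number of final letters $e_0$.
\end{proof}

\section{Adjoint and harmonic multiple polylogarithms}

We recall the definitions (\S5.1) and deduce Theorem 1 (iv) from what precedes (\S5.2).

\subsection{Definitions}

Harmonic multiple polylogarithms are the families $(\har_{p^\alpha}[W])_{p,\alpha}$ where the $z_i$ are arbitrary non-zero algebraic numbers, embedded in each $\mathbb C_p$. One may also use $H_{p^\alpha}$, for which the parameter is $\Lambda=p^\alpha$.

For the adjoint ones, let the indices run over $\mathbb C^\times$, and let $\chi(z)=z^k$ with $k\in\mathbb Z$ (in \cite{J}, $k=-1$). Let $\Phi^{(z)}$ be the series of regularized iterated integrals along the path $t\mapsto tz$, $0\leq t\leq1$. For a power series $F$ without constant term, put
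\[
F(\psi)^\chi[w]=\sum_z\chi(z)\,\big((\Phi^{(z)})^{-1}F(e_z)\,\Phi^{(z)}\big)[w].
\]
Only the indices $z$ which occur in $w$ contribute. Their paths avoid the other singularities exactly when $z/z'\notin\mathbb R_{>0}$ for any two distinct non-zero indices $z,z'$ of $w$. We then say that the coefficient is \emph{defined}. Adjoint multiple polylogarithms are the coefficients of $\psi^\chi$. Their double shuffle equations say that $\psi^\chi$ is Lie and that $\comp(s_{2\pi i}(\psi)^\chi)$ satisfies \eqref{eq:QS}.

\subsection{Reduction to roots of unity}

\begin{proof}[Proof of Theorem 1 (iv)]
The harmonic case is contained in Propositions \ref{prop:sums} and \ref{prop:equiv}.

Fix an adjoint equation whose terms are defined, and take the coefficient of a power of $\Lambda$ in it. It involves finitely many words. Let $G\subset\mathbb C^\times$ be the group generated by their non-zero indices. Let $\Omega$ be the open subset of $\operatorname{Hom}(G,\mathbb C^\times)$ on which $\rho(z/z')\notin\mathbb R_{>0}$ whenever $z\neq z'$ occur in the same word. For $\rho\in\Omega$, let $D(\rho)$ be the difference between the two sides after each index $z$ is replaced by $\rho(z)$.

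The function $D$ is holomorphic. Indeed, the equalities among the letters of each word do not depend on $\rho\in\Omega$, so each regularized integral is a fixed linear combination of convergent ones.

The substitution $\rho$ commutes with $\sh$ and $*$. If $\rho$ has finite order $N$, then $D(\rho)=0$ by Theorem 1 (i) for $\Phi_{\KZ}$. Characters of finite order are dense among the unitary characters of the finitely generated group $G$. Hence $D$ vanishes at all unitary points of $\Omega$.

Finally, $\rho_s(z)=z|z|^{s-1}$ belongs to $\Omega$ for $s$ in a strip $|\operatorname{Im}s|<\varepsilon$, and it is unitary when $\operatorname{Re}s=0$. So $D(\rho_s)=0$ on the whole strip. The case $s=1$ is the required equation.
\end{proof}

\section{A complement: one character, and the case $\Lambda=1$}

We check that the harmonic action makes sense for $\Lambda=1$ (\S6.1), and prove the remaining cases of Theorem 1 (iii) (\S6.2). In this section, either $\Lambda$ is an indeterminate, or $\Lambda=1$, $R$ is a complete non-archimedean field and all series are convergent.

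\subsection{Convergent points}

A series $f$ is convergent if and only if all the functions $f[E_{x_0}e_{z_1}E_{x_1}\cdots e_{z_r}E_{x_r}]$ are restricted power series. The functions attached to $ff'$ and to $\kappa_\psi(f)$, where $\psi=\Ad(\Phi)$, are finite sums of products of those attached to $f$, $f'$ and $\psi$. Moreover $\Phi^{-1}=\sum_k(1-\Phi)^k$ and $\kappa_\psi^{-1}=\sum_k(\mathrm{id}-\kappa_\psi)^k$ are finite sums in each depth, and the Ihara inverse of $\Phi$ is $\kappa_\psi^{-1}(\Phi^{-1})$. So the convergent points of $\DS_0(R)$ form a subgroup, and \eqref{eq:action} can be specialized at $\Lambda=1$.

\subsection{Freeness of the action}

The stabilizer of $e_1$ is contained in that of $e_1^\chi$, so the next statement completes the proof of Theorem 1. The second case of its proof is modelled on Goncharov's derivation of dihedral symmetry from double shuffle \cite{Go}.

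\begin{Proposition}
Let $\chi$ be injective, $\Phi\in\DS_0(R)$ and $\psi=\Ad(\Phi)$. If $\comp(\psi^\chi)=e_1^\chi$, then $\Phi=1$.
\end{Proposition}

\begin{proof}
Suppose not, and let $\varphi$ be the non-zero part of $\Phi-1$ of lowest depth $d\geq1$. For $Y_i=(x_i,\eta_i)$, where $\eta_i=z_i/z_{i+1}$ and $z_{d+1}=z_0$, put
\[
P(Y_0,\dots,Y_d)=\varphi^{(z_0)}[E_{x_0}e_{z_1}E_{x_1}\cdots e_{z_d}E_{x_d}].
\]
As in Lemma \ref{lem:sigma}, $\Phi$ is unchanged when a central variable is added to $e_0$. So $P$ is invariant under simultaneous translation of the $x_i$. The part of $\psi$ of depth $d+1$ is $e_1\varphi-\varphi e_1$. Thus the hypothesis gives
\begin{equation}\label{eq:twist}
P(Y_0,\dots,Y_d)=\chi(\eta_d)\,P\big((x_d+\Lambda,\eta_d),Y_0,\dots,Y_{d-1}\big),
\end{equation}
first for $x_d=0$, and then in general by translation.

We claim that $P$ is invariant under cyclic permutations. If $d=1$, then
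\[
P(Y_0,Y_1)-P(Y_1,Y_0)=\sum_nc_n(\eta_0)(x_0-x_1)^{n-1},
\]
which vanishes by Lemma \ref{lem:Euler}. If $d\geq2$, then $\Gamma=1$, and $Z$ vanishes on non-empty words of length less than $d$. Let $S_i=P(Y_1,\dots,Y_i,Y,Y_{i+1},\dots,Y_d)$. The quasi-shuffle of one letter with $d-1$ letters gives $S_0+\dots+S_{d-1}=0$, again first for $x_d=0$ and then by translation. Applying \eqref{eq:twist} to each term and renaming the variables, we get $S_1+\dots+S_d=0$. Hence $S_0=S_d$, which is the claim.

Equation \eqref{eq:twist} now reads $P(\dots,(x_d,\eta_d))=\chi(\eta_d)P(\dots,(x_d+\Lambda,\eta_d))$. So $P$ has period $N\Lambda$ in $x_d$, and it is therefore independent of $x_d$. For $\Lambda$ an indeterminate, one takes the coefficient of $\Lambda$. For $\Lambda=1$, one uses Strassmann's theorem that a non-zero restricted power series in one variable has finitely many zeros in the closed unit disc. It follows that $(1-\chi(\eta_d))P=0$, so $P=0$ unless $\eta_d=1$.

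By cyclic invariance, $P$ is independent of every $x_i$ and vanishes unless all $\eta_i=1$. Thus $\varphi=\Phi[e_1^d]\,e_1^d=0$, a contradiction.
\end{proof}

\end{document}
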